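\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Erd\H{o}s' problem on the minimum number of $k$-cliques:\\
two new exact cases and the order of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1962 Erd\H{o}s asked how few $k$-cliques an $n$-vertex graph can have if it
has no independent set of size $l$, and suggested that $l-1$ disjoint cliques
of equal size are optimal. For $k=3$ and large $n$, this has been confirmed up
to $l=7$ using flag algebras. We prove it for all $l\le9$, by an induction that
needs no computer. We also show that for every fixed $k$ the minimum density of
$k$-cliques has order $(\log l)^{\binom k2-1}l^{-\binom k2}$. The lower bound
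is due to Post, and our matching construction answers his question for all
$k\ge5$.
\end{abstract}

\section{Introduction}

Among the $n$-vertex graphs with no independent set of size $l$, Tur\'an's
theorem identifies the one with fewest edges. It is $\overline{T_{n,l-1}}$, the
disjoint union of $l-1$ cliques whose sizes differ by at most one. Let
$f(n,k,l)$ be the least number of $k$-cliques in such a graph. Erd\H{o}s
\cite{erdos} asked for this function, and conjectured that
$\overline{T_{n,l-1}}$ attains it for every $k$.

Goodman \cite{goodman} and Lorden \cite{lorden} settled the case
$(k,l)=(3,3)$, but Nikiforov \cite{nikiforov} showed that the conjecture holds
for only finitely many pairs with $k,l\ge3$. Das, Huang, Ma, Naves and Sudakov
\cite{das} proved that it fails unless $k=3$ and $l<2074$, and solved the
$(3,4)$- and $(4,3)$-problems for large $n$. Independently, Pikhurko and
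Vaughan \cite{pv} solved the $(3,l)$-problem for $l\le7$, where the conjecture
is true, and the $(k,3)$-problem for $k\le7$. The cases $(4,5)$ \cite{ppss} and
$(8,3)$ \cite{bp} followed. All these solutions beyond $(3,3)$ use flag
algebras. Both \cite{das} and \cite{pv} ask for which $l$ the conjecture holds
for triangles.

\medskip

Nikiforov also asked what happens when one parameter is fixed and the other
grows (see \cite{das}). Extending the case $k=3$ of Bohman and Mubayi
\cite{bm}, Post \cite{post} proved that for every $k$ there are $c_k,C_k>0$
such that
\begin{equation}\label{post}
f(n,k,l)\ge c_k\binom nk\frac{(\log l)^{\binom k2-1}}{l^{\binom k2}}
\qquad\text{whenever } n\ge C_k\frac{l^{k-1}}{(\log l)^{k-2}}.
\end{equation}
This is tight for $k=3$ \cite{bm} and $k=4$ \cite{post}, and Post asked whether
it is tight for $k\ge5$. He showed that it would be if the Ramsey number
$R(k,l)$ had order $l^{k-1}/(\log l)^{k-2}$. The recent lower bounds on
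$R(k,l)$ \cite{bradac,openai} come within a factor $(\log l)^{o(1)}$ of that.

\subsection{Our results}

Our first theorem extends the range of Erd\H{o}s' conjecture from $l\le7$ to
$l\le9$.

\begin{thm}\label{exact}
Let $3\le l\le9$ and let $n$ be sufficiently large. Then
\[
f(n,3,l)=\sum_{i=0}^{l-2}\binom{\lfloor (n+i)/(l-1)\rfloor}{3},
\]
and every extremal graph contains $\overline{T_{n,l-1}}$ as a spanning
subgraph.
\end{thm}

\noindent The proof does not use the results of \cite{das,pv}, so it also
replaces their flag algebra certificates for triangles. As in Shearer's bound
on the independence number \cite{shearer}, we delete the closed neighborhood of
a random vertex and apply induction.

Our second theorem answers Post's question, with no assumption on Ramsey
numbers.

\begin{thm}\label{order}
For every fixed $k\ge3$, and all $n$ and $l\ge2$,
\[
f(n,k,l)=O_k\left(\binom nk\frac{(\log l)^{\binom k2-1}}{l^{\binom k2}}\right).
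\]
Thus \eqref{post} is tight up to a constant factor for every $k$.
\end{thm}

\subsection{Notation and organization}

We write $\alpha(G)$ for the independence number of $G$ and $t_3(G)$ for its
number of triangles. We write $u\sim v$ if $u$ and $v$ are \emph{equal or
adjacent}, and put $N[v]=\{u:u\sim v\}$. Logarithms are natural.

Section \ref{sec:construction} proves Theorem \ref{order}. It is independent of
the rest of the paper and has its own notation. Section \ref{sec:weights}
proves a counting inequality for weighted graphs, from which Section
\ref{sec:triangles} derives Theorem \ref{exact}. Section \ref{sec:remarks}
discusses what remains open, and Appendix \ref{app} checks two polynomial
inequalities.

\section{The $(k,l)$-problem for large $l$}\label{sec:construction}

For $k=4$, the construction in \cite{post} starts from a $K_4$-free graph,
replaces its vertices by cliques, and keeps a random part of the edges between
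the cliques. We follow this scheme, starting from the digraph of incident
point--hyperplane pairs that underlies Brada\v{c}'s Ramsey bound \cite{bradac}.
To obtain a $K_k$-free graph from this digraph one orders the vertices, which
costs a logarithmic factor in the density of large sets. We compensate by
favoring edges whose ends are close in the order.

In this section $k$ is fixed, $q$ is a large prime, and all constants may
depend on $k$.

\subsection{The geometric graph}

Put $t=k-1$. The projective space $PG(t,q)$ has $n_q=(q^{t+1}-1)/(q-1)$ points
and as many hyperplanes. Its incidence matrix is $N=p_0J+N_0$, where $J$ is the
all-ones matrix, $1/(2q)\le p_0\le1/q$ and $\|N_0\|=q^{(t-1)/2}$. Indeed,
$NN^{\mathsf T}-q^{t-1}I$ is a multiple of $J$. So a set $A$ of points and a
set $B$ of hyperplanes with $|A||B|=Xq^{t+1}$ have at most $(X+\sqrt X)q^t$
incidences. For $K>6$ it follows that
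\begin{equation}\label{mixing}
\text{if $A$ and $B$ have at least $Kq^t/3$ incidences, then }
|A||B|\ge Kq^{t+1}/6.
\end{equation}

Let $F$ be the set of pairs $(x,y)$ of a point $x$ and a hyperplane $y\ni x$,
so $|F|\ge q^{2t-1}$. Write $(x,y)\to(x',y')$ if $x\in y'$ and $x'\notin y$.

\begin{lemma}\label{cliques}
For independent uniform $f_1,\dots,f_j\in F$, the probability that
$f_a\to f_b$ for all $a<b$ is $O(q^{-\binom j2})$ if $j<k$, and zero if $j=k$.
\end{lemma}

\begin{proof}
Let $f_i=(x_i,y_i)$. The hyperplane $y_i$ contains $x_1,\dots,x_i$ but not
$x_{i+1}$. So the points are linearly independent, and $j\le t$ because they
all lie in $y_j$. At least $q^{t-1}$ hyperplanes contain $x_i$, and at most
$2q^{t-i}$ contain $x_1,\dots,x_i$. Multiplying over $i$ gives the bound.
\end{proof}

Put $L=\log q$, $s=L^{-4}$, $p=s/q$, $\eps=k^{-2}$ and $M=q^t$. Let $\mu$ be
the uniform probability measure on $\Omega=F\times[M]$. We call the second
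coordinate the \emph{position}. Define
\[
\omega(u,v)=\min\{M/|u-v|,\,L\}^{\eps}.
\]
Let $W$ be the symmetric matrix indexed by $\Omega$ whose entry at
$(f,u),(f',v)$ with $u\le v$ is $s\,\omega(u,v)$ if $u<v$ and $f\to f'$, and is
zero otherwise. Its entries are at most $L^{-3}$. We view measures on $\Omega$
as vectors, and call $\nu^{\mathsf T}W\nu$ the \emph{energy} of $\nu$.

\begin{lemma}\label{dense}
There are constants $c>0$ and $\tau_0\ge1$ with the following property. If
$\tau\ge\tau_0$ and $\eta=e^\tau q^{1-t}\le1$, then every probability measure
$\nu\le\mu/\eta$ has energy at least $cp(\tau/L)^{1-\eps}$.
\end{lemma}

\begin{proof}
Write $\nu(u)$ for the mass at position $u$, so $\nu(u)\le1/q$. Conditioning on
the position gives a measure on $F$, with a point marginal and a hyperplane
marginal. The elements of $\Omega$ at which one of these marginals is below
$1/(4n_q)$ have mass at most $1/2$. By pigeonhole there are $\alpha,\beta$ such
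that the elements with marginals in $(\alpha/\sqrt q,\alpha]$ and
$(\beta/\sqrt q,\beta]$ have mass at least a constant $c_1>0$. Let $\nu'$ be
the restriction of $\nu$ to these elements. Let $P$ be the set of positions
with $\nu'(u)\ge\frac{c_1}4(\nu(u)+1/M)$. Then $\nu'(P)\ge c_1/2$.

For $u\in P$, let $\sigma_u$ be the probability measure on $F$ obtained by
conditioning $\nu'$ on $u$. Its atoms are at most $1/(Kq^t)$, where
$K=c_1e^\tau/4$ is large by the choice of $\tau_0$. Its marginals are
$O(\alpha)$ and $O(\beta)$. It uses at most $\sqrt q/\alpha$ points and
$\sqrt q/\beta$ hyperplanes, so \eqref{mixing} gives $\alpha\beta\le q^{-t}$.

Let $a_u$ be least such that the points of $\sigma_u$-marginal at most $a_u$
have mass at least $1/3$. Define $b_u$ likewise for hyperplanes. At most
$1/a_u$ points have marginal at least $a_u$, and they have mass at least $2/3$.
The same holds for hyperplanes. The incidences between these two sets have mass
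at least $1/3$, so \eqref{mixing} gives $a_ub_u\le6/(Kq^{t+1})$.

Call two positions $u<v$ in $P$ \emph{linked} if $a_u\le\sqrt K\,a_v$. For such
a pair, draw $(x,y)$ from $\sigma_u$ and $(x',y')$ from $\sigma_v$
independently. Using only the points of marginal at most $a_u$ and the
hyperplanes of marginal at most $b_v$, we get
\[
\mathbb P(x\in y')\ge p_0/9-q^{(t-1)/2}\sqrt{a_ub_v}\ge1/(20q).
\]
Also $\mathbb P(x'\in y)\le p_0+O(q^{(t-1)/2}\sqrt{\alpha\beta})=O(q^{-1/2})$.
Expanding $N(x,y')N(x',y)$ and using $\|N_0\otimes N_0^{\mathsf T}\|=q^{t-1}$
gives
\[
\mathbb P(x\in y',\,x'\in y)\le
p_0\bigl(\mathbb P(x\in y')+\mathbb P(x'\in y)\bigr)
+q^{t-1}\|\sigma_u\|_2\|\sigma_v\|_2 .
\]
The last term is at most $1/(Kq)$. Hence $(x,y)\to(x',y')$ with probability at
least $1/(30q)$. The energy of $\nu$ is therefore at least
$\frac p{30}\sum_{u\in P}\nu'(u)\Delta(u)$, where $\Delta(u)$ is the sum of
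$\nu'(w)\omega(u,w)$ over all $w$ linked with $u$.

Since $1/(3n_q)\le a_u\le1$, we can split $P$ into $R=\Theta(L/\tau)$ groups,
in each of which $a_u$ varies by a factor of at most $\sqrt K$. Write
$\zeta(u,v)=\nu'(P\cap[u,v])$. Call $u$ \emph{thin} if
$\zeta(u,v)<c_1(v-u)/(8M)$ for some $v>u$. Going from left to right, we can
cover the thin positions by disjoint intervals of this kind, so they have
$\nu'$-mass at most $c_1/8$.

Suppose that $u<v$ lie in one group, $u$ is not thin, and
$\zeta=\zeta(u,v)\ge c_1/(8R)$. Then $u$ and $v$ are linked. If $w\in P$ lies
between them and is not linked with $u$, then $a_w<a_u/\sqrt K\le a_v$, so $w$
is linked with $v$. Thus, for a constant $c_2>0$,
\[
\Delta(u)+\Delta(v)\ge\zeta\,\omega(u,v)
\ge\zeta\min\{c_1/(8\zeta),L\}^\eps\ge2c_2R^{\eps-1}.
\]
In each group, consider the positions that are not thin and have
$\Delta<c_2R^{\eps-1}$. Applying the above to the first and last of them shows
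that their mass is at most $c_1/(8R)$. So positions of total mass at least
$c_1/4$ have $\Delta\ge c_2R^{\eps-1}$, and the lemma follows.
\end{proof}

\subsection{Containers}

The next lemma is in the spirit of the container method of Kleitman and Winston
\cite{kw}. It places most of a measure of low energy in one of a few small
sets.

\begin{lemma}\label{containers}
Let $0<\theta\le D$, and suppose that every probability measure
$\nu\le\mu/\eta$ has energy at least $D$. There is a family of
$\exp(O(L+1/(\theta L)))$ sets $U\subseteq\Omega$ with $\mu(U)\le\eta$ such
that every probability measure $\iota$ of energy at most $\theta$ satisfies
$\iota(U)\ge1-8\sqrt{\theta/D}$ for one of them.
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{\theta D}\ge\theta$ and $h=W\iota$. Draw $\phi$ independent
elements from $\iota$, and let $\tilde h$ be the average of the corresponding
columns of $W$. By Chernoff's bound, both $h\le2\tilde h+\kappa$ and
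$\tilde h\le2h+\kappa$ hold at a given element, except with probability
$2\exp(-c'\phi\kappa L^3)$ for an absolute constant $c'>0$. Since
$\log|\Omega|=O(L)$, they hold everywhere for some sample of size
$\phi=O(1+1/(\theta L^2))$. Let $U_1=\{\tilde h\le3\kappa\}$. There are at most
$|\Omega|^\phi$ possible sets $U_1$, and
$\{h\le\kappa\}\subseteq U_1\subseteq\{h\le7\kappa\}$. By Markov's inequality,
$\iota(U_1)\ge1-\theta/\kappa$.

If $\mu(U_1)\le\eta$, take $U=U_1$. Otherwise fix, depending only on $U_1$, a
probability measure $\nu\le\mu/\eta$ on $U_1$ of least energy. Take
$U=\{z\in U_1:(W\nu)(z)<D\}$. Some $z'$ in the support of $\nu$ has
$(W\nu)(z')\ge D$, and moving a little mass from $z'$ to $z\in U$ would lower
the energy. So $\nu=\mu/\eta$ on $U$, which gives $\mu(U)\le\eta$. Finally,
$D\,\iota(U_1\setminus U)\le\iota^{\mathsf T}W\nu\le7\kappa$.
\end{proof}

\subsection{The random graph}

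\begin{proof}[Proof of Theorem \ref{order}]
Put $\tau_j=2^j\tau_0$ and $\eta_j=e^{\tau_j}q^{1-t}$, and let $j^*$ be the
first index with $\eta_{j^*}\ge1$. For a large constant $C$, put
\[
l=\lceil CL/p\rceil,\qquad m=\lfloor l/(20\eta_0)\rfloor=\Theta(lq^{k-2}),
\qquad\lambda=\lceil s^{-k}\rceil .
\]
By Bertrand's postulate and monotonicity in $l$, it suffices to treat these
values of $l$. Take $m$ disjoint cliques of size $\lambda$, called
\emph{classes}, and label them with independent uniform elements of $\Omega$.
Join two vertices from different classes, labeled $z$ and $z'$, independently
with probability $W(z,z')$. Call the resulting graph $G$.

\medskip\noindent\emph{Independent sets.}
For $0\le j<j^*$, let $\mathcal U_j$ be the family from Lemma \ref{containers}
with parameters
\[
\eta_j,\qquad D_j=cp(\tau_j/L)^{1-\eps},\qquad
\theta_j=8(\tau_{j+1}+\log\lambda+2)/l.
\]
Since $\log\lambda\le L^\eps$, we have
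$\theta_j/D_j=O(1/C)\bigl((\tau_j/L)^\eps+\tau_j^{\eps-1}\bigr)$. Both terms
form geometric sequences, and $1\le\tau_j\le tL$. So we can choose $C$ such
that
\begin{equation}\label{loss}
\sum_{j<j^*}8\sqrt{\theta_j/D_j}<1/2.
\end{equation}
Put $\mathcal U_{j^*}=\{\Omega\}$. Altogether these families have $e^{o(l)}$
members. With probability $1-o(1)$, the following hold for all $j\le j^*$ and
$U\in\mathcal U_j$.
\begin{itemize}
\item[(i)] Fewer than $\frac l2e^{\tau_j-\tau_0}$ classes have labels in $U$.
\item[(ii)] If an independent set has size at most $l$ and all its labels in
$U$, then the sum of $W$ over its pairs is at most $l(\tau_j+\log\lambda+2)$.
\end{itemize}
Indeed, the bound in (i) is at least ten times the expectation, so it fails for
a given $U$ with probability at most $(e/10)^{l/2}$. Given labels satisfying
(i), there are at most $(e\lambda e^{\tau_j})^l$ vertex sets to consider in
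(ii). A set on which $W$ sums to $\Sigma$ is independent with probability at
most $e^{-\Sigma}$. So (ii) fails for $U$ with probability at most $e^{-l}$.

Suppose that (i) and (ii) hold, and that $I_{j^*}$ is an independent set of
size $l$. Assume we have found $I_{j+1}\subseteq I_{j^*}$ of size more than
$l/2$ whose labels lie in a member of $\mathcal U_{j+1}$. By (ii), the
empirical distribution of its labels has energy at most $\theta_j$. Discarding
a proportion of at most $8\sqrt{\theta_j/D_j}$, we obtain a set $I_j$ whose
labels lie in a member of $\mathcal U_j$. By \eqref{loss} this continues down
to a set $I_0$ of size more than $l/2$. Its vertices lie in different classes,
contradicting (i). Hence $\alpha(G)<l$ with probability $1-o(1)$.

\medskip\noindent\emph{Cliques.}
Let $\pi(G)$ be the probability that $k$ independent uniform vertices of $G$
are pairwise equal or adjacent. The vertices meet exactly $k-i$ classes with
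probability $O(m^{-i})$. In that case at least $\binom k2-\binom{i+1}2$ of
their pairs join different classes. Each repeated vertex saves at most $k$ of
these pairs but costs a further factor $O(1/\lambda)=O(s^k)$, so repetitions
affect only the constant. The product of the factors $\omega$ has expectation
$O(1)$ by H\"older's inequality, since $\eps\binom k2\le1/2$. Positions are
independent of the $F$-coordinates, so Lemma \ref{cliques} gives
\[
\mathbb E\,\pi(G)
=O\Bigl(\sum_{i=1}^{k-1}m^{-i}q^{-\binom{k-i}2}s^{\binom k2-\binom{i+1}2}\Bigr)
=O\Bigl(p^{\binom k2}\sum_{i=1}^{k-1}(lp)^{-i}(pq^2)^{-\binom i2}\Bigr)
=O\bigl(p^{\binom k2-1}/l\bigr).
\]
Fix $G$ with $\alpha(G)<l$ and $\pi(G)\le2\,\mathbb E\,\pi(G)$. Map $[n]$ to
$V(G)$ uniformly at random, and join two elements when their images are equal
or adjacent. This graph has independence number less than $l$, and on average
it has $\pi(G)\binom nk$ cliques of size $k$. As $p=\Theta(\log l/l)$, we are
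done.
\end{proof}

\section{Weighted graphs}\label{sec:weights}

\subsection{Basic definitions and identities}

Give the vertices of a graph $G$ weights $w(v)\ge0$. Write
$\int f=\sum_vw(v)f_v$ and $(Af)_v=\int_{u\sim v}f_u$. For a vertex set $S$,
let $m(S)$, $E(S)$ and $T(S)$ be the total weights of its vertices, its ordered
pairs $u\sim v$, and its \emph{triangles}. Here a triangle is an ordered triple
of pairwise equal or adjacent vertices, and the weight of a tuple is the
product of the weights of its entries. We omit $S$ when $S=V(G)$. Put
\[
D_v=m(N[v]),\qquad\delta_v=D_v-1,\qquad t_v=E(N[v]),
\]
so that $E=\int D$ and $T=\int t$. The theorem of Motzkin and Straus \cite{ms}
says that
\begin{equation}\label{ms}
E(S)\ge m(S)^2/r\qquad\text{if }\alpha(G[S])\le r.
\end{equation}

For a triangle $(v_1,v_2,v_3)$, consider the three sets $N[v_i]$. Let $k$ be
the weight of the vertices in all three, $\pi_i$ the weight of those in
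$N[v_i]$ only, and $\mu_i$ the weight of those in the other two only. Thus
$D_{v_1}=k+\pi_1+\mu_2+\mu_3$. Integrating over the triangles with $v_1=v$,
define
\[
s_v=\iint(2k+3\mu_1),\qquad L_v=\iint(\mu_1+\pi_2+\pi_3).
\]
Let $R_v=V(G)\setminus N[v]$. Inclusion--exclusion gives
\begin{equation}\label{delete}
m(R_v)=m-D_v,\qquad E(R_v)=E-2(AD)_v+t_v,\qquad T(R_v)=T-3(At)_v+s_v.
\end{equation}
For $u\in R_v$, let $D_u-c_{uv}$ and $t_u-\ell_{uv}$ be the values of $D_u$ and
$t_u$ in $G[R_v]$. Double counting gives
\begin{equation}\label{rows}
\int_{v\not\sim u}c_{uv}=(AD)_u-t_u,\qquad
\int_{v\not\sim u}\ell_{uv}=L_u,\qquad\int(s+L)=2\int Dt.
\end{equation}

\subsection{A counting inequality}

To use \eqref{delete} in an induction we need an upper bound on $s$.

\begin{lemma}\label{key}
Let $\rho\ge4$ and $\alpha(G)\le\rho+1$. Let $0\le a\le\frac12$ and
$b=(\frac12-a)^2(6\rho+1)/16$, and suppose that $b\ge a$. Then
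\[
\int\bigl((1+\delta/2)s-a\delta L\bigr)\le\int t\,(t+1+\delta+b\delta^2).
\]
\end{lemma}

\begin{proof}
For $v_1\sim v_2$, split $N[v_1]$ into $C=N[v_1]\cap N[v_2]$ and
$B=N[v_1]\setminus N[v_2]$. Since $\alpha(G[B])\le\rho$,
\[
t_{v_1}=\int_{v_3\in C}(k+2\mu_2)+E(B)\ge\int_{v_3\in C}(k+2\mu_2)+m(B)^2/\rho.
\]
For any $v_3\in C$ we have $m(C)=k+\mu_3$ and $m(B)=\pi_1+\mu_2$. Put
\[
\Pi=\sum\pi_i,\quad M=\sum\mu_i,\quad e_2=\sum_{i<j}\mu_i\mu_j,\quad
Y=\sum_{i\ne j}\pi_i\mu_j,\quad W=\tfrac16\sum_{i\ne j}(\pi_i+\mu_j)^2.
\]
Multiply the inequality by $m(C)$, integrate over $v_1\sim v_2$, and
symmetrize. This shows that $\int t^2$ is at least the integral over all
triangles of $k^2+kM+\frac23e_2+W/\rho$.

Write $\delta_i=\delta_{v_i}=k-1+M+\pi_i-\mu_i$. It now suffices to show, for
each triangle, that
\[
k^2+kM+\tfrac23e_2+\frac W\rho+\frac13\sum_i\Bigl(1+\delta_i+b\delta_i^2
-(1+\tfrac{\delta_i}2)(2k+3\mu_i)+a\delta_i(\mu_i+\Pi-\pi_i)\Bigr)\ge0.
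\]
With $\bar\delta=\frac13\sum\delta_i$ and $u=(2\Pi+M)/3$, the left side equals
\[
b\bar\delta^2-(\tfrac12-a)\bar\delta u+\frac{b-a}3\sum_i(\delta_i-\bar\delta)^2+H,
\qquad\text{where}\quad
H=\frac{(\Pi-M)^2}9+\frac Y2-\frac{e_2}3+\frac W\rho .
\]
By the choice of $b$, it is enough to prove $H\ge Ku^2$ for $K=4/(6\rho+1)$.

Assume $\mu_1\ge\mu_2\ge\mu_3$, and put
\[
x=\frac{\pi_2+\pi_3}2,\quad y=\frac{\mu_2+\mu_3}2,\quad
z=\frac{\mu_2-\mu_3}2,\quad P=\pi_1+y,\quad S=\mu_1+x,\quad Z=\frac{2P+S}3 .
\]
Then $u=Z+x$, $y\ge z\ge0$ and $Z\ge y+(x+z)/3$. Moreover,
\[
Y\ge2y\pi_1+2x\mu_1+2x(y-z),\quad e_2=2y\mu_1+y^2-z^2,\quad
3W\ge P^2+S^2+(x+y)^2 .
\]
Substituting these, and dropping a term $y\pi_1/3$, we obtain
\[
H\ge\Bigl[\frac{(P-S)^2}9+\frac{P^2+S^2}{3\rho}\Bigr]
+\Bigl[xZ-\frac{xy}3-xz+\frac{z^2}3+\frac{(x+y)^2}{3\rho}\Bigr].
\]
For fixed $Z$, the minimum of the first bracket is
$\frac{2\rho+3}{\rho(3\rho+5)}Z^2\ge KZ^2$. Subtract $\frac2{3\rho}(2xZ+x^2)$
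from the second bracket and multiply by $3\rho$. By the bounds on $Z$ and $y$,
the result is at least
\[
(2\rho-2)xy-(2\rho+\tfrac43)xz+(\rho-\tfrac73)x^2+\rho z^2+y^2
\ge\tfrac53(x-z)^2\ge0 .
\]
As $K\le2/(3\rho)$, we conclude that $H\ge K(Z+x)^2$.
\end{proof}

\section{The $(3,l)$-problem}\label{sec:triangles}

\subsection{The asymptotic result}

Put $r=l-1$. By scaling the weights, the desired bound $T\ge m^3/r^2$ is
equivalent to $T\ge3m-2r$. For the induction we strengthen it by a term that
measures the excess in \eqref{ms}.

\begin{thm}\label{weighted}
Let $2\le r\le8$, and let $p_r$ and $\beta_r$ be as follows.
\[
\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&8\\\hline
p_r&0.3&1.3&3.2&6.5&16&42&4000\\
\beta_r&1/40&1/40&1/40&1/40&1/40&1/80&10^{-5}
\end{array}
\]
If $\alpha(G)\le r$ and $0\le\beta\le\beta_r$, then every weighting of $G$
satisfies
\[
T-3m+2r\ge\beta(E-2m+r)-p_r\beta^2 .
\]
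\end{thm}

\begin{proof}
For $r=2$ we use Goodman's count, assuming $m>0$. There is no independent
triple, so $T=m^3-3mE+3\int D^2\ge m^3/4+3Y^2/m$, where $Y=E-m^2/2$. Hence
\[
T-3m+4-\beta(E-2m+2)\ge\frac{(m-2)^2(m+4-2\beta)}4+\frac{3Y^2}m-\beta Y
\ge\frac{(m-2)^2}2-\frac{m\beta^2}{12}\ge-\frac{\beta^2}4 .
\]
Now let $r\ge3$, put $\rho=r-1$, and assume that the theorem holds for $\rho$
but fails for $r$.

\medskip\noindent\textbf{Step 1: optimal weights.}
Choose weights minimizing $T-\beta E-(3-2\beta)m$. The minimum exists, since
$T\ge\sum w(v)^3$ and $E\le m^2$. Call it $-c$. Our assumption is that
\[
c=(2-\beta)r+\Omega\qquad\text{with}\qquad\Omega>p_r\beta^2 .
\]
Delete the vertices of weight zero. Write $\av f=\frac1m\int f$,
$x=\av\delta$ and $\eps=2\beta/3$. Differentiating in $w(v)$, and then summing
over $v$, gives
\begin{equation}\label{stat}
t_v=1+\eps\delta_v,\qquad c=2T-\beta E=(2-\beta)m+\beta mx/3 .
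\end{equation}
We have $t_v\le D_v^2\le rt_v$, the second inequality by \eqref{ms}. It follows
that $0\le\delta\le\min\{2,3\rho/8\}$. It also follows that $\delta\le1.7$ if
$r=7$, and $\delta\le1.85$ if $r=8$. Since $T=m(1+\eps x)$ and $x\le2$,
equation \eqref{stat} gives $T\le(1+\beta)c/(2-\beta)$.

Let $a,b$ be as in Lemma \ref{key}, applied with $\max\{\rho,4\}$ in place of
$\rho$. We will always have $b\le1/2$, so the lemma and \eqref{stat} yield
\begin{equation}\label{keyav}
\av{(1+\delta/2)(s-2)-a\delta L}
\le\av{b\delta^2+2\beta\delta+0.7\beta(1+\delta/2)\delta^2}.
\end{equation}

\medskip\noindent\textbf{Step 2: deleting a neighborhood.}
For each vertex $v$ put $\gamma=\delta_v/\rho$, $\sigma=1-\gamma$ and
$g=(3-\gamma)\delta_v^2/\rho$. Let $w'$ be a weighting of $R_v$, with
parameters $m',E',T'$, and let $0\le B\le\beta_\rho$. As
$\alpha(G[R_v])\le\rho$, induction applied to $w'/\sigma$ gives
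\begin{equation}\label{ind}
\Lambda_v(w',B):=T'-3\sigma^2m'+2\rho\sigma^3
-B\sigma(E'-2\sigma m'+\rho\sigma^2)+p_\rho B^2\sigma^3\ge0 .
\end{equation}
By \eqref{stat} we have $3At-2\beta AD=(3-2\beta)D$ and
$T-\beta\sigma E-(3-2\beta)\sigma^2m+c\sigma^3=\gamma^2(T+\sigma c)$. So
\eqref{delete} gives, with all functions evaluated at $v$,
\[
\Lambda_v(w,\beta)=\gamma^2(T+\sigma c)-\sigma^3(2-\beta+\Omega-p_\rho\beta^2)
+s-(3-2\beta)(1-\sigma^2)D-2\beta\gamma AD-\beta\sigma t .
\]
Now use $T+\sigma c\le r(1+2\sigma+\beta\gamma)+1.6\,\Omega$,
$AD\ge D=1+\rho\gamma$ and $t\ge1$. The terms linear in $\beta$ add up to
$\beta\gamma^2(r\gamma+(2\rho+1)\sigma)$, and we obtain
\begin{equation}\label{step}
\Lambda_v(w,\beta)\le s-2-g+(2\rho+1)\beta\gamma^2
-(\sigma^3-1.6\gamma^2)\Omega+p_\rho\beta^2\sigma^3 .
\end{equation}
Here $\sigma^3-1.6\gamma^2>0$, because $\gamma\le3/8$.

\medskip\noindent\textbf{Step 3: the cases $r\le6$.}
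Take $a=0$, so that $b=25/64$ for $r\le5$ and $b=31/64$ for $r=6$. The table
lists $q=p_r-p_\rho$, a number $A_0\le3/\rho-b$, and a number
$K\ge0.7+(2\rho+1+1.6p_r\beta)/\rho^2$.
\[
\begin{array}{c|cccc}
r&3&4&5&6\\\hline
q&1&1.9&3.3&9.5\\
A_0&1.109&0.609&0.359&0.1156\\
K&2&1.5&1.3&1.2
\end{array}
\]
Multiply \eqref{step} by $\theta=1+\delta/2$ and average. By \eqref{ind},
\eqref{keyav} and $\Omega>p_r\beta^2$, some vertex satisfies
$\theta(g-K\beta\delta^2+q\beta^2\sigma^3)<b\delta^2+2\beta\delta$. We have
$\theta\sigma^3\ge1-3\delta/\rho$, and
\[
\theta g=\frac{3\delta^2}\rho
+\frac1\rho\Bigl(\frac32-\frac1\rho-\frac\gamma2\Bigr)\delta^3
\ge\frac{3\delta^2}\rho+\Bigl(\frac15+\frac{K\beta}2\Bigr)\delta^3 .
\]
Therefore
\[
\delta^3/5+(A_0-K\beta)\delta^2-(2+3q\beta/\rho)\beta\delta+q\beta^2<0 .
\]
For $r\le5$ this is impossible, since $(2+3q/(40\rho))^2<4q(A_0-K/40)$. For
$r=6$, the inequality $\delta(\delta-7.5\beta)^2\ge0$ shows that the left side
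is at least
\[
(0.1156+1.8\beta)\delta^2-(2+17\beta)\beta\delta+9.5\beta^2 .
\]
This is non-negative, as $(2+17\beta)^2\le38(0.1156+1.8\beta)$ on $[0,1/40]$.

\medskip\noindent\textbf{Step 4: the cases $r=7,8$.}
We now use induction with a larger value of $B$, and we shift weight towards
the vertices of high degree. Take $(a,b)=(1/12,925/2304)$ for $r=7$ and
$(a,b)=(1/6,43/144)$ for $r=8$. Put
\[
\xi=\delta-x,\quad V=\av{\xi^2},\quad\theta=1+\delta/2+ax,\quad
y=\min\{x/14,\,0.012\},\quad B=\beta+y\le\beta_\rho .
\]
On $R_v$ use the weights $w^v(u)=(1+h)w(u)$, where $h=a\xi_u/(3\theta_v)$. Note
that $|h|\le0.103$, $\gamma\le0.284$ and $p_r\beta\le0.525$. By \eqref{stat},
\begin{equation}\label{mass}
-\beta mx/5.9\le m-r\le0.51\,\Omega,
\end{equation}
and in particular $m>6.9$. We will contradict \eqref{ind} by showing that
$\av{\theta\Lambda_v(w^v,B)}<0$.

\smallskip\noindent\emph{Changing $\beta$ to $B$.}
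Let $X_v=E(R_v)-2\sigma m(R_v)+\rho\sigma^2$, which is non-negative by
\eqref{ms}. By \eqref{delete} and \eqref{mass},
\begin{align*}
\av X&=(r-2+\eps)x-(2+1/\rho)\av{\delta^2}-(m-r)(1-x-2x/\rho)\\
&\ge(r-2)x-2.2\av{\delta^2}-0.51\,\Omega .
\end{align*}
(If $m<r$, the term involving $m-r$ is at least $-0.02x^2$.) Since
$\theta\sigma\ge1$,
\begin{equation}\label{changeB}
\av{\theta(\Lambda_v(w,B)-\Lambda_v(w,\beta))}\le
p_\rho(B^2-\beta^2)\av{\theta\sigma^3}
-y\bigl((r-2)x-2.2\av{\delta^2}-0.51\,\Omega\bigr).
\end{equation}

\smallskip\noindent\emph{Changing $w$ to $w^v$.}
Apply the AM--GM inequality to the three factors $1+h$ of each triangle, and
$hh'\ge-(h^2+h'^2)/2$ to each pair. With
$\Gamma_{uv}=D_u-c_{uv}-\sigma_v$, this gives
\[
\Lambda_v(w^v,B)-\Lambda_v(w,B)\le\int_{u\not\sim v}
\Bigl(3h(t_u-\ell_{uv}-\sigma_v^2)-2B\sigma_vh\Gamma_{uv}+3.24h^2\Bigr),
\]
where we used $(3+h)t_u+BD_u\le3.24$. We multiply by $\theta_v$, average over
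$v$, and estimate the three terms in turn. Besides \eqref{rows}, we use
$\int_{u\not\sim v}\xi_u=-(A\xi)_v$ and
\[
\av{A\xi}=V,\qquad\av{|\xi|\,A|\xi|}\le\av{D\xi^2}\le3V,\qquad
0\le\av{\xi\delta(m-D)}=\av{\xi^2(m-1-\delta-x)}\le mV .
\]
The first term contributes
\[
-a\av{\xi L}+a\eps\av{\xi\delta(m-D)}-a\av{(1-\sigma^2)A\xi}
\le-a\av{\xi L}+a\eps mV+\frac{2a}\rho\av{D\xi^2},
\]
since $1-\sigma^2$ is within $2|\xi|/\rho$ of its non-negative value at
$\delta=x$. For the second term,
\[
\frac1m\iint_{u\not\sim v}\xi_u\Gamma_{uv}
=\av{\xi\delta(m-D)}-\av{\gamma A\xi}-\av{D\,A\xi}+\av{\xi t}\ge0-V-6V+0 .
\]
As $|\Gamma_{uv}|\le2.2$, inserting the factor $\sigma_v=1-\gamma_v$ changes
this by at most $2.2mx\sqrt V/\rho\le1.1m\av{\delta^2}/\rho$. The third term
contributes at most $0.36a^2(m-1)V$. In total,
\begin{multline}\label{changew}
\av{\theta(\Lambda_v(w^v,B)-\Lambda_v(w,B))}\le
-a\av{\xi L}+\frac{2a}\rho\av{D\xi^2}\\
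+\bigl(a\eps m+0.36a^2(m-1)\bigr)V
+\frac{2aB}3\Bigl(7V+\frac{1.1m}\rho\av{\delta^2}\Bigr).
\end{multline}

\smallskip\noindent\emph{Adding up.}
Add \eqref{changeB}, \eqref{changew} and the average of $\theta$ times
\eqref{step}, and bound $m$ by $r+0.51\,\Omega$. The total coefficient of
$\Omega$ is negative: it is at most $-0.23$ in \eqref{step}, and the other
terms add less than $0.02$. So we may replace $\Omega$ by $p_r\beta^2$, which
makes the inequality strict, and then $m$ by $r+0.01$.

By \eqref{keyav} and $\av{s+L}=2\av{Dt}$,
\[
\av{\theta(s-2)-a\xi L}\le b\av{\delta^2}+2\beta x+0.7\beta\av{\theta\delta^2}
+2ax^2+4a\beta\av{\delta^2}.
\]
We also have $(2\rho+1+1.6p_r\beta)/\rho^2\le0.39$, and
\[
1-\delta^2/6\le\theta\sigma^3\le1.01+ax,\qquad
\theta g\ge3\delta^2/\rho+d\delta^3+d'x\delta^2,
\]
where $(d,d')=(0.198,0.037)$ for $r=7$ and $(0.175,0.065)$ for $r=8$. Together
with \eqref{ind}, these bounds give
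\begin{align*}
0<{}&(b-3/\rho)\av{\delta^2}+2ax^2-(d-0.55\beta)\av{\delta^3}
-d'x\av{\delta^2}+2\beta x+(1.2+6a)\beta\av{\delta^2}\\
&-(1-0.51y)p_r\beta^2+(1.01+ax)p_\rho B^2
-y\bigl((r-2)x-2.2\av{\delta^2}\bigr)\\
&+\frac{2a}\rho\av{D\xi^2}+\bigl(a\eps(r+0.01)+0.36a^2(\rho+0.01)\bigr)V
+aB(5.6V+0.9x^2).
\end{align*}
Substitute $\av{\delta^2}=x^2+V$, $\av{\delta^3}=x^3+2xV+\av{\delta\xi^2}$ and
$\av{D\xi^2}=V+\av{\delta\xi^2}$. The coefficient of $\av{\delta\xi^2}\ge0$ is
$2a/\rho-d+0.55\beta<0$. As $y\le x/14$, the coefficient of $V$ is at most
\[
-0.023+(2.67/14-0.419)x\quad(r=7),\qquad
-0.012+(3.14/14-0.414)x\quad(r=8),
\]
which is negative too. Dropping these two terms and rounding up leaves $F_r>0$,
where
\begin{equation}\label{F}
\begin{aligned}
F_7&=0.069x^2-0.228x^3+2\beta x+1.8\beta x^2-41.7\beta^2
+(16.16+1.34x)B^2-5xy+2.3x^2y,\\
F_8&=0.204x^2-0.24x^3+2\beta x-3900\beta^2+(42.42+7x)B^2-6xy+2.35x^2y.
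\end{aligned}
\end{equation}
This contradicts Lemma \ref{poly} in the appendix.
\end{proof}

\subsection{The stability analysis}

We use the stability theorem of Erd\H{o}s and Simonovits \cite{simonovits}: a
$K_{r+1}$-free graph with $n$ vertices and $(1-1/r-o(1))n^2/2$ edges can be
turned into $T_{n,r}$ by changing $o(n^2)$ pairs. The rest of the argument
follows the treatment of the $(3,4)$-problem in \cite{das}.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $G$ be extremal, and give every vertex weight $r/n$. Then $m=r$. Since
$t_3(G)\le t_3(\overline{T_{n,r}})$, we have $T\le r+o(1)$. Theorem
\ref{weighted} gives $E\le r+p_r\beta+o(1)$ for every fixed
$\beta\in(0,\beta_r]$. So $G$ has $(1/r+o(1))n^2/2$ edges, and by stability it
differs from $\overline{T_{n,r}}$ in $o(n^2)$ pairs.

Choose $\eta=o(1)$ such that the set $B$ of vertices lying in more than
$\eta n$ of these pairs has size $o(n)$. Let $C_1,\dots,C_r$ be the parts of
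$\overline{T_{n,r}}$ with $B$ removed. Each $C_i$ is a clique of $G$.
Otherwise, a non-adjacent pair in $C_i$ would extend greedily, by one vertex
from each other part, to an independent set of size $r+1$.

Replacing any vertex by a new one joined exactly to the remaining vertices of
$C_1\cup B$ keeps $\alpha(G)\le r$. By extremality, every vertex therefore lies
in at most $(1+o(1))n^2/(2r^2)$ triangles.

Let $v\in B$. It has at most $r\eta n$ non-neighbors in some $C_i$, for
otherwise it too would extend greedily to an independent set of size $r+1$. The
bound on triangles then shows that $v$ has $o(n)$ neighbors in the other parts.
Add each $v\in B$ to its part $C_i$. Every vertex now has $o(n)$ neighbors
outside its own part, so the greedy argument shows that the enlarged parts are
cliques. Thus $G$ is spanned by $r$ cliques. By strict convexity their sizes
differ by at most one, and $t_3(G)=t_3(\overline{T_{n,r}})$.
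\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have not determined all $l$ for which disjoint cliques minimize the triangle
density. By Theorem \ref{exact} and the counterexamples in \cite{das}, the
first $l$ for which they fail satisfies $10\le l\le2074$. Our induction gains a
surplus for $r\le6$ and spends it at $r=7$ and $r=8$. With the estimates above,
too little remains for $r=9$.

Theorem \ref{order} and \eqref{post} leave open the leading constant for each
fixed $k\ge3$. Our construction contains cliques of size $\lambda$, so it gives
no new bound on $R(k,l)$. It would be interesting to know whether blow-ups of
Ramsey graphs attain the same order of magnitude.

\appendix
\section{Two polynomial inequalities}\label{app}

\begin{lemma}\label{poly}
Let $r\in\{7,8\}$, $0\le x\le1.85$ and $0\le\beta\le\beta_r$. Put
$y=\min\{x/14,0.012\}$ and $B=\beta+y$. Then the quantity $F_r$ in \eqref{F} is
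at most zero.
\end{lemma}

\begin{proof}
\underline{Case 1:} $r=7$ and $x\le0.168$. Here $y=x/14$ and
$16.16+1.34x\le16.4$. By AM--GM,
$1.8\beta x^2\le0.063x^3+13\beta^2x\le0.063x^3+0.163\beta x$. The terms in
$x^3$ then have a negative total coefficient, and
\[
F_7\le-0.204x^2+4.51\beta x-25.3\beta^2\le0,
\]
since $4.51^2<4\cdot0.204\cdot25.3$.

\smallskip\noindent
\underline{Case 2:} $r=7$ and $x\ge0.168$. Here $y=0.012$ and
$\partial F_7/\partial\beta\ge0.72-51.1\beta>0$, so we may take $\beta=1/80$.
Then
\[
F_7\le-0.228x^3+0.12x^2-0.034x+0.0032 .
\]
This cubic is decreasing, and it is negative at $x=0.168$.

\smallskip\noindent
\underline{Case 3:} $r=8$. Since $42.42+7x\le56$ and $y\le x/14$,
\[
F_8\le0.204x^2-0.24x^3+(42.42+7x)y^2-6xy+2.35x^2y+(10\beta x-3800\beta^2).
\]
If $x\le0.168$, the terms before the last bracket sum to at most $-0.008x^2$,
while the bracket is at most $0.007x^2$. If $x\ge0.168$, then $y=0.012$ and the
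bracket is at most $10^{-4}x$, so
\[
F_8\le-0.24x^3+0.2322x^2-0.0708x+0.00611 .
\]
On $[0.168,\infty)$ this cubic is largest either at $0.168$ or at its local
maximum $x=0.3978\ldots$. Both values are below $-0.0003$.
\end{proof}

\end{document}
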